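\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Reg}{\mathrm{Regret}}

\title{\textbf{A Short Proof of Logarithmic Regret for Single-Sample Nonstationary Online Linear Programming}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nonstationary Online Linear Programming (OLP), $n$ independent orders with different distributions compete for a stock of resources, and each order is accepted or rejected on arrival. Xu, Shen, Glynn, Ye and Jaillet showed that a re-solving algorithm that sees one sample of each distribution has regret $O((\log n)^2)$.

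We give a short, elementary proof of their theorem, for the same algorithm and under the same assumptions. The proof evaluates the population dual objective at two prices, a fixed one and the current minimizer. The gap between the two values controls the resource process, so the telescoping sum that bounds the decision errors also bounds the loss from running the stock down at the wrong pace. Refining one grid estimate improves the regret bound to the optimal order $O(\log n)$, which Xu et al.\ left open.
\end{abstract}

\section{Introduction}
A seller with limited stock often has to answer each request before seeing the next one. Online Linear Programming (OLP) is a standard model of this situation \citep{Agrawal2014,LiYe2022}. A common way to act in it is to re-solve a linear program as the stock changes, and to use the dual solution as a vector of resource prices.

When demand varies over time, past orders may say little about future ones, and some advance information is needed. \citet{Xu2026} proved that very little suffices. Given one sample from the distribution of each order, re-solving has regret $O((\log n)^2)$ over $n$ orders. Their proof is long, largely because the remaining resource has to be tracked along a trajectory that itself moves with the demand.

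This paper asks whether that tracking is necessary. Can the regret be bounded without a separate study of the resource process?

\subsection{Main Contribution}
We show that it can. Theorem \ref{thm:main} is the main result of \citet[Theorem 3]{Xu2026}, with a constant that is uniform over the distribution class and for every $n\geq2$. The proof uses elementary convexity, weak duality and Hoeffding's inequality, and none of the results of that paper.

Let $F_j$ be the population dual objective of the problem that remains after $j$ orders. Let $U_j$ be its value at a fixed optimal price $p^*$, and let $V_j$ be its minimum over a fixed set of prices. Add the reward collected so far to each of them. The first sum is a supermartingale under any policy. Under re-solving, the second is a submartingale up to small one-period losses, as long as the minimizer stays near $p^*$. The two sums start within a constant of each other, so the expected gap $U_j-V_j$ is at most a constant plus the accumulated loss. On the other hand, when the minimizer moves away from $p^*$, strong convexity makes the gap at least a constant times $n-j$. Hence this can happen only near the end of the horizon, in expectation.

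This comparison replaces the resource analysis of \citet{Xu2026}: the $\delta$-path, the recursively defined neighborhoods around it, the variation budget and the martingale tail bound. We also need no hindsight prices, no tail bound for the computed prices, and no differentiability of the population price. One quadratic growth inequality, tested at four points, does the work of all of these.

The only source of the second logarithm is a union bound over a grid. Replacing the grid by nested grids gives regret $O(\log n)$ (Theorem \ref{thm:log}), which settles the question in Section 5.1 of \citet{Xu2026}. The proof also shows that neither positive optimal prices nor slowly changing distributions are essential.

\subsection{Related Works}
For i.i.d.\ orders with continuous rewards, \citet{LiYe2022} proved an $O(\log n\log\log n)$ bound for re-solving, and \citet{Bray2025} showed that the optimal order is $\log n$. \citet{Lyu2026} attains this order with a first-order method, analyzed around a fixed price with separate estimates of exit probabilities. Degenerate i.i.d.\ instances are studied by \citet{Jiang2025}, \citet{ChenWang2025} and \citet{Zhang2026}.

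In the single-sample setting, \citet{Balseiro2023} obtain $\tilde O(\sqrt n)$ regret for one resource, and \citet{Ghuge2025} obtain a near-optimal approximation ratio for many resources with large budgets. \citet{Feng2026} prove an $O((\log n)^3)$ bound for finitely many order types whose reward distributions do not change over time. The closest work is \citet{Xu2026}, to whom the model, the algorithm and the $O((\log n)^2)$ theorem are due. We know of no other proof of that theorem.

Most of our ingredients are known. Measuring loss against a fixed price up to a stopping time follows \citet{LiYe2022}. Telescoping the value of a deterministic relaxation is standard for re-solving \citep{Balseiro2024,Jiang2025}, and our one-period estimate is the stability argument for follow-the-leader algorithms \citep{McMahan2017}. Controlling the price error by the supremum of an empirical gradient follows \citet{Bray2025} and \citet{Xu2026}, and we shorten that step with the convexity device of \citet{HjortPollard1993}. The estimates for this supremum are classical bracketing and chaining arguments; see \citet{Pollard1990} for maximal inequalities with non-identical summands. The step we have not seen elsewhere is to bound the exit time of re-solving by comparing the two value processes.

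Section \ref{sec:setup} gives the model, the algorithm and the growth inequality. Section \ref{sec:dual} treats the computed prices, and Section \ref{sec:resource} the remaining resource. Section \ref{sec:regret} derives the regret bounds, and Section \ref{sec:conclusion} concludes. The lemmas and propositions are proved in Section \ref{sec:appendix}.

\section{Problem Setup and Algorithm}\label{sec:setup}
There are $m$ resources with initial stock $b_0$, and $n\geq2$ orders. Order $j$ offers a reward $u_j\geq0$ and requests a nonnegative vector $a_j\in\mathbb{R}^m$ of resources. An online policy $\pi$ chooses $x_j\in\{0,1\}$ before it sees order $j+1$, and must keep the remaining resource $b_j=b_0-\sum_{k\leq j}a_kx_k$ nonnegative. The benchmark is the offline LP
\[
R_n^{\mathrm{off}}=\max\Big\{\sum_{j=1}^n u_jz_j:\ \sum_{j=1}^n a_jz_j\leq b_0,\ z\in[0,1]^n\Big\}.
\]
Let $\mathcal P$ be a class of sequences $P=\{P_n\}$, where $P_n$ is the joint distribution of the $n$ orders. The regret is
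\[
\Reg_n(\pi,P)=\E_{P_n}\Big[R_n^{\mathrm{off}}-\sum_{j=1}^n u_jx_j\Big].
\]
We fix $P$ and $n$ and drop them from the notation. Norms are Euclidean, and inequalities between vectors hold entrywise. We write $e_i$ for the $i$th unit vector and $e$ for the vector of ones.

\begin{assumption}\label{as:scale}
The initial stock is $b_0=nd_0$ for a fixed vector $d_0$ with positive entries.
\end{assumption}

\subsection{Single-sample Setting}
\begin{assumption}\label{as:sample}
Before the first order, the policy observes a sequence $\{(\tilde u_j,\tilde a_j)\}_{j=1}^n$ that is an independent copy of $\{(u_j,a_j)\}_{j=1}^n$.
\end{assumption}
Let $\F_j$ be generated by the \emph{whole} sample and the first $j$ orders.

\subsection{Algorithm}
Throughout, $\pi$ is the following algorithm of \citet{Xu2026}. The price $p_j$ may be any $\F_j$-measurable choice of minimizer.
\begin{algorithm}[H]
\caption{Re-solving with a single sample}\label{alg}
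\begin{algorithmic}[1]
\For{$j=0,\dots,n-1$}
\State Choose $p_j$ minimizing $\tilde F_j(q)=b_j^Tq+\sum_{k=j+1}^n(\tilde u_k-\tilde a_k^Tq)^+$ over $q\geq0$.
\State Set $x_{j+1}=\ind\{u_{j+1}>a_{j+1}^Tp_j\}\,\ind\{a_{j+1}\leq b_j\}$.
\State Set $b_{j+1}=b_j-a_{j+1}x_{j+1}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Boundedness and Smoothness Assumptions}
\begin{assumption}\label{as:regular}
There are positive constants $\alpha,\lambda,\bar L,\bar u,\underline\mu,\bar\mu$ and a set $\Xi\subseteq[0,\alpha]^m$ such that every $P\in\mathcal P$ has the following properties, for all $j$ and $n$.
\begin{enumerate}[label=(\alph*)]
\item The orders are independent.
\item The support of $a_j$ is $\Xi$, and $\E[a_ja_j^T]\succeq\lambda I$.
\item The mass function or density of $a_j$ on $\Xi$ is $v(j/n,\cdot)$, where $v:[0,1]\times[0,\alpha]^m\to(0,\bar\mu]$ is continuously differentiable and $\norm{\nabla v}\leq\bar L$.
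\item Given $a_j=a$, the reward $u_j$ has density $f(j/n,a,\cdot)$ on $[0,\bar u]$, where $f:[0,1]\times[0,\alpha]^m\times[0,\bar u]\to[\underline\mu,\bar\mu]$ is continuously differentiable and $\norm{\nabla f}\leq\bar L$.
\end{enumerate}
\end{assumption}
Integrals over $\Xi$ are sums in the discrete case. Let $|\Xi|$ be the volume of $\Xi$ or its cardinality, as appropriate. The cardinality is finite in the discrete case because $v$ has a positive minimum. Define
\[
h(t,q)=\int_\Xi\int_0^{\bar u}(u-a^Tq)^+f(t,a,u)\,v(t,a)\,du\,da,
\qquad
g_\infty(q)=d_0^Tq+\int_0^1h(t,q)\,dt,
\]
and put $h_k(q)=h(k/n,q)=\E[(u_k-a_k^Tq)^+]$.

\begin{assumption}\label{as:margin}
There is $\epsilon>0$ such that, for every $P\in\mathcal P$, some minimizer $p^*$ of $g_\infty$ over $q\geq0$ satisfies $a^Tp^*\leq\bar u-\epsilon$ for all $a\in\Xi$.
\end{assumption}
These are Assumptions 1--4 of \citet{Xu2026}, without their lower bounds on $\E[a_j]$ and $a^Tp^*$, which we do not need.\footnote{Their Assumption 4 places the open interval $(\inf_\Xi a^Tp^*,\sup_\Xi a^Tp^*)$ inside $(\epsilon,\bar u-\epsilon)$. This interval is empty if $a^Tp^*$ equals a constant $s$ on $\Xi$, but our assumption then holds automatically. Either $p^*=0$, or some entry $p^*(i)$ is positive and $\partial_ig_\infty(p^*)=0$ gives $d_0(i)\leq\alpha\bar\mu(\bar u-s)^+$.} The letter $C$ denotes constants that depend only on $m$, $|\Xi|$ and the constants in Assumptions \ref{as:regular} and \ref{as:margin}. Set
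\[
\bar a=\alpha\sqrt m,\qquad \sigma=\frac{\underline\mu\lambda}{2},\qquad \rho=\frac{\epsilon}{2\bar a},\qquad M=\frac{\bar u}{\sqrt\lambda}.
\]
We work on the set of prices
\[
K=\{q\geq0:\ a^Tq\leq\bar u\text{ for all }a\in\Xi\}.
\]
It is closed and convex, and it contains $0$ and $p^*$. It lies in $[0,M]^m$, since $\lambda\norm q^2\leq\E[(a_1^Tq)^2]\leq\bar u^2$ on $K$. Since $\norm a\leq\bar a$ on $\Xi$, Assumption \ref{as:margin} gives
\begin{equation}\label{eq:room}
q\geq0\ \text{ and }\ \norm{q-p^*}\leq2\rho\quad\Longrightarrow\quad q\in K.
\end{equation}

For $0\leq j\leq n$, define the population dual objective and its two values
\[
F_j(q)=b_j^Tq+\sum_{k=j+1}^nh_k(q),\qquad U_j=F_j(p^*),\qquad V_j=\min_{q\in K}F_j(q).
\]
Let $r_j\in K$ attain the minimum. These objects are random only through $b_j$, and $V_j\leq U_j$. The first lemma says that the two values start close together.

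\begin{lem}\label{lem:start}
Under Assumptions \ref{as:scale}, \ref{as:regular} and \ref{as:margin}, $U_0-V_0\leq\Delta$, where $\Delta=\bar\mu\bar L\bar u^2|\Xi|$.
\end{lem}

The second lemma is the growth inequality on which the proof rests. It also shows that $r_j$ is unique for $j<n$. For $j=n$, any measurable choice will do.

\begin{lem}\label{lem:growth}
Under Assumption \ref{as:regular}, for all $0\leq j\leq n$ and $q\in K$,
\begin{equation}\label{eq:growth}
F_j(q)\geq V_j+\sigma(n-j)\norm{q-r_j}^2.
\end{equation}
\end{lem}

\section{Dual Convergence}\label{sec:dual}
We first compare the computed price $p_j$ with $r_j$. The state $b_j$ depends on the sample that defines $p_j$, so we use a bound that holds on every sample path. The state cancels from $F_j-\tilde F_j$, and what remains is controlled by
\[
\xi_j=\sup_{q\in[0,M]^m}\norm{Z_j(q)},\qquad Z_j(q)=\sum_{k=j+1}^n\big(A_k(q)-\E[A_k(q)]\big),
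\]
where $A_k(q)=\tilde a_k\ind\{\tilde u_k>\tilde a_k^Tq\}$. As $Z_j$ is continuous from above in $q$, the supremum may be taken over a countable set. Thus $\xi_j$ is $\F_0$-measurable.

\begin{prop}\label{prop:dual}
Under Assumptions \ref{as:sample}--\ref{as:margin}, if $j<n$ and $\norm{r_j-p^*}\leq\rho$, then
\[
\min\{\rho,\norm{p_j-r_j}\}\leq\frac{\xi_j}{\sigma(n-j)}.
\]
\end{prop}
The proof tests \eqref{eq:growth} at a point of the segment from $r_j$ to $p_j$. The truncation at $\rho$ is harmless, because the loss in one period is bounded anyway. A grid and Hoeffding's inequality give the size of $\xi_j$.

\begin{lem}\label{lem:grid}
Under Assumptions \ref{as:sample} and \ref{as:regular}, $\E[\xi_j^2]\leq C(n-j)\log n$ for all $j<n$.
\end{lem}

\section{Remaining Resource}\label{sec:resource}
We stop the analysis when the minimizer leaves a fixed ball or few orders remain:
\[
\tau=\min\big\{j\geq0:\ \norm{r_j-p^*}>\rho\ \text{ or }\ \sigma\rho(n-j)<\alpha\big\}.
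\]
This is a stopping time for $\{\F_j\}$, and $\tau\leq n$. Testing \eqref{eq:growth} at $r_j+\rho e_i$ and at $p^*$ gives all that we need to know about the resource process.

\begin{prop}\label{prop:resource}
Under Assumptions \ref{as:regular} and \ref{as:margin}, the following hold on every sample path.
\begin{enumerate}[label=(\alph*)]
\item If $j<\tau$, then $b_j\geq\alpha e$, and hence $x_{j+1}=\ind\{u_{j+1}>a_{j+1}^Tp_j\}$.
\item $\displaystyle n-\tau\leq\frac{\alpha}{\sigma\rho}+\frac{U_\tau-V_\tau}{\sigma\rho^2}$.
\end{enumerate}
\end{prop}

\section{Regret Analysis}\label{sec:regret}
Let $Y_j=\sum_{k\leq j}u_kx_k$ be the reward collected from the first $j$ orders. The next lemma describes one period of the processes $Y_j+U_j$ and $Y_j+V_j$. Its proof tests \eqref{eq:growth} at the next minimizer $r_{j+1}$. Put $\kappa=\max\{\bar u/\rho^2,\bar\mu\bar a^2\}$ and
\[
w_j=\frac{\bar a^2}{\sigma(n-j)}+\frac{\kappa\,\xi_j^2}{\sigma^2(n-j)^2}.
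\]

\begin{lem}\label{lem:step}
Under Assumptions \ref{as:sample}--\ref{as:margin}, on the event $\{j<\tau\}$,
\[
\E[Y_{j+1}+U_{j+1}\mid\F_j]\leq Y_j+U_j,\qquad
\E[Y_{j+1}+V_{j+1}\mid\F_j]\geq Y_j+V_j-w_j.
\]
\end{lem}

Let $W=\sum_{j=0}^{n-1}\E[w_j]$. Multiply both inequalities by $\ind\{j<\tau\}$, take expectations and sum over $j$. Together with Lemma \ref{lem:start}, this gives
\begin{equation}\label{eq:two}
\E[Y_\tau+U_\tau]\leq U_0,\qquad \E[Y_\tau+V_\tau]\geq U_0-\Delta-W.
\end{equation}
Subtracting, we get $\E[U_\tau-V_\tau]\leq\Delta+W$. By Proposition \ref{prop:resource}(b),
\begin{equation}\label{eq:exit}
\E[n-\tau]\leq\frac{\alpha}{\sigma\rho}+\frac{\Delta+W}{\sigma\rho^2}.
\end{equation}

Weak duality gives $R_n^{\mathrm{off}}\leq b_0^Tp^*+\sum_k(u_k-a_k^Tp^*)^+$, so $\E[R_n^{\mathrm{off}}]\leq U_0$. Rewards are nonnegative, so the algorithm earns at least $Y_\tau$. Since $0\in K$, we have $V_\tau\leq F_\tau(0)\leq\bar u(n-\tau)$. The second inequality in \eqref{eq:two}, followed by \eqref{eq:exit}, now yields
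\begin{equation}\label{eq:regret}
\Reg_n(\pi,P)\leq U_0-\E[Y_\tau]\leq\Delta+W+\bar u\,\E[n-\tau]\leq C(1+W).
\end{equation}
By Lemma \ref{lem:grid}, $W\leq C\log n\sum_{j<n}1/(n-j)\leq C(\log n)^2$. This proves the main theorem.

\begin{thm}[{\citealp[Theorem 3]{Xu2026}}]\label{thm:main}
Under Assumptions \ref{as:scale}--\ref{as:margin}, there is a constant $C$ such that Algorithm \ref{alg} satisfies
\[
\Reg_n(\pi,P)\leq C(\log n)^2\qquad\text{for all }P\in\mathcal P\text{ and }n\geq2.
\]
\end{thm}

\subsection{An $O(\log n)$ Regret Bound}
Nested grids remove the logarithm from Lemma \ref{lem:grid}. The result is the estimate that \citet[Section 5.1]{Xu2026} ask for. It is not used in the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:chain}
Under Assumptions \ref{as:sample} and \ref{as:regular}, $\E[\xi_j^2]\leq C(n-j)$ for all $j<n$.
\end{lem}
Hence $W\leq C\log n$, and \eqref{eq:regret} gives the following.

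\begin{thm}\label{thm:log}
Under Assumptions \ref{as:scale}--\ref{as:margin}, there is a constant $C$ such that Algorithm \ref{alg} satisfies $\Reg_n(\pi,P)\leq C\log n$ for all $P\in\mathcal P$ and $n\geq2$.
\end{thm}
This order is optimal. The assumptions allow the multisecretary problem with uniform rewards, where every policy has regret $\Omega(\log n)$ even if the distribution is known \citep{Bray2025}.

\subsection{Weaker Assumptions}
Assumption \ref{as:scale} and the smoothness of $f$ and $v$ enter only through Lemma \ref{lem:start}. Suppose that $F_0$ itself has a minimizer over $q\geq0$ with the margin of Assumption \ref{as:margin}, and take it as $p^*$. Then $U_0=V_0$. Both theorems therefore hold however abruptly the distributions change, provided that the orders are independent, $a_j\in\Xi$, $\E[a_ja_j^T]\succeq\lambda I$, and the conditional densities lie in $[\underline\mu,\bar\mu]$ on $[0,\bar u]$.

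The lower bounds $\lambda$ and $\underline\mu$ can also be replaced by local curvature, as in the discussion after Proposition 1 of \citet{Xu2026}. Let $p^*$ minimize $F_0$ over $q\geq0$, and take $K=\{q\geq0:\norm{q-p^*}\leq2\rho\}$. Suppose, for some positive constants $\rho,\sigma,M$, that $K\subseteq[0,M]^m$ and that each $F_j-\sigma(n-j)\norm{\cdot}^2$ is convex on $K$. Only two estimates change. In $\kappa$, the bound $\bar u$ becomes $\bar u+m\alpha M$. Also, $K$ need not contain $0$, but it contains $(1-\theta)p^*$ for $\theta=\min\{1,2\rho/(M\sqrt m)\}$. Convexity gives $V_\tau\leq(1-\theta)U_\tau+\theta F_\tau(0)$, so $V_\tau\leq\bar u(n-\tau)+(U_\tau-V_\tau)/\theta$. This is enough to bound the regret by $C(1+W)$ as in \eqref{eq:regret}.

\section{Conclusion}\label{sec:conclusion}
Single-sample re-solving can be analyzed without following the trajectory of the remaining resource. The gap between two values of the population dual objective bounds the time lost to an early exit, and the one-period losses bound the gap. This gives a short proof of the theorem of \citet{Xu2026} and, with a finer grid estimate, the optimal order $\log n$.

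The sample enters \eqref{eq:regret} only through the errors $\xi_j$. This suggests that the method may also apply when the sample comes from estimated distributions. Dependent orders would require a replacement for Lemma \ref{lem:step}.

\section{Appendix}\label{sec:appendix}
Whenever $j$ is fixed, we write $N=n-j$.

\subsection{Proof of Lemma \ref{lem:start}}
\begin{proof}
Let $q\geq0$. We have $|\partial_t(fv)|\leq2\bar\mu\bar L$ and $\int_0^{\bar u}(u-a^Tq)^+du\leq\bar u^2/2$, so $h(\cdot,q)$ is $\Delta$-Lipschitz. Comparing the Riemann sum with the integral gives $|F_0(q)-ng_\infty(q)|\leq\Delta/2$. Hence
\[
U_0\leq ng_\infty(p^*)+\Delta/2\leq ng_\infty(r_0)+\Delta/2\leq V_0+\Delta.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:growth}}
\begin{proof}
For $a\in\Xi$, the function $s\mapsto\E[(u_k-s)^+\mid a_k=a]$ has derivative $-\Prob\{u_k>s\mid a_k=a\}$, which increases at rate at least $\underline\mu$ on $[0,\bar u]$. Since $a^Tq\in[0,\bar u]$ for $q\in K$, the function $h_k(q)-\frac12\underline\mu\,q^T\E[a_ka_k^T]q$ is convex on $K$. By Assumption \ref{as:regular}(b), so is $h_k-\sigma\norm{\cdot}^2$, and therefore so is $F_j-\sigma N\norm{\cdot}^2$. For $q\in K$ and $0<\theta<1$, it follows that
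\[
V_j\leq F_j\big((1-\theta)r_j+\theta q\big)\leq(1-\theta)V_j+\theta F_j(q)-\theta(1-\theta)\sigma N\norm{q-r_j}^2.
\]
Subtract $(1-\theta)V_j$, divide by $\theta$, and let $\theta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dual}}
\begin{proof}
For all $q,r\in K$,
\[
(\tilde u_k-\tilde a_k^Tq)^+-(\tilde u_k-\tilde a_k^Tr)^+=-\int_0^1A_k\big(r+\theta(q-r)\big)^T(q-r)\,d\theta.
\]
Subtracting the expectation and summing over $k>j$ shows that $F_j-\tilde F_j$ is $\xi_j$-Lipschitz on $K$.

Let $s=\min\{\rho,\norm{p_j-r_j}\}$, and let $q$ be the point at distance $s$ from $r_j$ on the segment from $r_j$ to $p_j$. Then $q\in K$ by \eqref{eq:room}. Since $\tilde F_j$ is convex and $\tilde F_j(p_j)\leq\tilde F_j(r_j)$, we have $\tilde F_j(q)\leq\tilde F_j(r_j)$. By \eqref{eq:growth},
\[
\sigma Ns^2\leq F_j(q)-F_j(r_j)\leq(F_j-\tilde F_j)(q)-(F_j-\tilde F_j)(r_j)\leq\xi_js.\qedhere
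\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:grid}}
\begin{proof}
It suffices to treat one entry $Z$ of $Z_j$. Let $B_k$ be the corresponding entry of $A_k$. It takes values in $[0,\alpha]$ and is nonincreasing in $q$. Put $\beta=m\alpha^2\bar\mu M$. Since the conditional densities are at most $\bar\mu$, for every $J\geq1$,
\begin{equation}\label{eq:bracket}
q\leq q'\leq q+\frac MJe\quad\Longrightarrow\quad0\leq\E[B_k(q)-B_k(q')]\leq\frac\beta J.
\end{equation}
Let $\Gamma_J=\frac MJ\{0,1,\dots,J\}^m$, where $J\geq N$ is an integer. Each $q\in[0,M]^m$ lies between the lowest and highest corners $q^-$ and $q^+$ of a cell of this grid. Monotonicity and \eqref{eq:bracket} give $Z(q^+)-\beta\leq Z(q)\leq Z(q^-)+\beta$, so
\begin{equation}\label{eq:togrid}
\sup_{[0,M]^m}|Z|\leq\beta+\max_{\Gamma_J}|Z|.
\end{equation}
For fixed $q$, the variable $Z(q)$ is a centered sum of $N$ independent variables in $[0,\alpha]$. Hoeffding's inequality \citep[Theorem 2.8]{BLM2013} states that $\Prob\{Z(q)^2>s\}\leq2\exp(-2s/(N\alpha^2))$. Take $J=N$. By the union bound,
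\[
\E\Big[\max_{\Gamma_N}Z^2\Big]\leq\int_0^\infty\min\Big\{1,\,2(N+1)^m\exp\Big(-\frac{2s}{N\alpha^2}\Big)\Big\}ds=\frac{N\alpha^2}{2}\Big(1+\log\big(2(N+1)^m\big)\Big).
\]
This is at most $CN\log n$, and \eqref{eq:togrid} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:resource}}
\begin{proof}
(a) Let $j<\tau$. By \eqref{eq:room}, the point $r_j+\rho e_i$ lies in $K$. Each $h_k$ is nonincreasing, so \eqref{eq:growth} gives
\[
\rho\,b_j(i)\geq F_j(r_j+\rho e_i)-F_j(r_j)\geq\sigma N\rho^2.
\]
Thus $b_j(i)\geq\sigma\rho N\geq\alpha$ for every resource $i$.

(b) Either $n-\tau<\alpha/(\sigma\rho)$ or $\norm{r_\tau-p^*}>\rho$. In the second case, \eqref{eq:growth} at $q=p^*$ gives $U_\tau-V_\tau\geq\sigma\rho^2(n-\tau)$. As $U_\tau\geq V_\tau$, the claim holds in both cases.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}}
\begin{proof}
Write $(u,a,x)$ for $(u_{j+1},a_{j+1},x_{j+1})$, and define
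\[
\ell(q)=\big(Y_j+F_j(q)\big)-\big(Y_{j+1}+F_{j+1}(q)\big)=h_{j+1}(q)-(u-a^Tq)x.
\]
The pair $(u,a)$ is independent of $\F_j$. So, for every $\F_j$-measurable $q\in K$,
\begin{equation}\label{eq:loss}
\E[\ell(q)\mid\F_j]=\E\big[(u-a^Tq)^+-(u-a^Tq)x\bigm|\F_j\big].
\end{equation}
The integrand is $|u-a^Tq|$ if $x\neq\ind\{u>a^Tq\}$, and $0$ otherwise. In particular it lies in $[0,\bar u]$. Taking $q=p^*$ proves the first inequality.

For the second, let $s=\norm{r_{j+1}-r_j}$. Apply \eqref{eq:growth} at $q=r_{j+1}$, and use the fact that $\ell$ is $2\bar a$-Lipschitz:
\[
(Y_j+V_j)-(Y_{j+1}+V_{j+1})\leq\ell(r_{j+1})-\sigma Ns^2\leq\ell(r_j)+2\bar as-\sigma Ns^2\leq\ell(r_j)+\frac{\bar a^2}{\sigma N}.
\]
It remains to bound \eqref{eq:loss} at $q=r_j$ on $\{j<\tau\}$. By Proposition \ref{prop:resource}(a), the integrand vanishes unless $u$ lies between $a^Tr_j$ and $a^Tp_j$. This event has conditional probability at most $\bar\mu\bar a\norm{p_j-r_j}$, and on it the integrand is at most $\bar a\norm{p_j-r_j}$. Hence, by Proposition \ref{prop:dual},
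\[
\E[\ell(r_j)\mid\F_j]\leq\min\big\{\bar u,\ \bar\mu\bar a^2\norm{p_j-r_j}^2\big\}\leq\kappa\min\{\rho,\norm{p_j-r_j}\}^2\leq\frac{\kappa\,\xi_j^2}{\sigma^2N^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:chain}}
\begin{proof}
We use Bernstein's inequality \citep[Theorem 2.10]{BLM2013}: if the $X_k$ are independent, $|X_k|\leq\alpha$ and $\sum_k\E[X_k^2]\leq y$, then for all $s>0$,
\[
\Prob\Big\{\Big|\sum_k(X_k-\E[X_k])\Big|>\sqrt{2ys}+\alpha s\Big\}\leq2\exp(-s).
\]
Keep the notation from the proof of Lemma \ref{lem:grid}, and choose the integer $D\geq0$ with $N\leq2^D<2N$. For $1\leq l\leq D$ and $q\in\Gamma_{2^l}$, let $\hat q$ be $q$ rounded down to $\Gamma_{2^{l-1}}$, and put $\eta_l=\max_{q\in\Gamma_{2^l}}|Z(\hat q)-Z(q)|$. Applying \eqref{eq:togrid} with $J=2^D$ and rounding down repeatedly gives
\[
\sup_{[0,M]^m}|Z|\leq\beta+\max_{\Gamma_1}|Z|+\sum_{l=1}^D\eta_l.
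\]
Since $\hat q\leq q\leq\hat q+M2^{-l}e$, the variables $X_k=B_k(\hat q)-B_k(q)$ lie in $[0,\alpha]$, and \eqref{eq:bracket} gives $\sum_k\E[X_k^2]\leq\alpha\beta N2^{-l}$. Also $N2^{-l}>1/2$, and $\Gamma_{2^l}$ has at most $4^{lm}$ points. With $c=\sqrt{2\alpha\beta}+\sqrt2\,\alpha$, Bernstein's inequality and the union bound give
\[
\Prob\big\{\eta_l>cs\sqrt{N2^{-l}}\big\}\leq2\cdot4^{lm}\exp(-s)\qquad\text{for }s\geq1.
\]
Integrating this tail gives $\E[\eta_l^2]\leq Cl^2N2^{-l}$. The grid $\Gamma_1$ has $2^m$ points, so $\E[\max_{\Gamma_1}Z^2]\leq2^mN\alpha^2$. By Minkowski's inequality,
\[
\Big(\E\Big[\sup_{[0,M]^m}Z^2\Big]\Big)^{1/2}\leq\beta+C\sqrt N\Big(1+\sum_{l\geq1}l\,2^{-l/2}\Big)\leq C\sqrt N.
\]
Squaring and summing over the $m$ entries of $Z_j$ proves the lemma.
\end{proof}

\end{document}
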